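\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Self-similar solutions of the defocusing mKdV equation]
{An elementary construction of self-similar solutions of the defocusing
mKdV equation with critical initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35Q53, 34M55, 34B40}

\keywords{Painlev\'e II equation, shooting method, modified
Korteweg-de Vries equation, total integral}

\begin{abstract}
We consider the defocusing modified Korteweg-de Vries equation with the
initial datum $a\delta+b\,\mathrm{p.v.}(1/x)$, where $a\in\R$ and $|b|<1$.
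Dunst and Kokocki showed by Riemann-Hilbert analysis that this problem has a
smooth self-similar solution whose profile solves the second Painlev\'e
equation. We give a short, self-contained proof of their theorem for the whole
range of parameters. The profile is found by shooting into an explicit
invariant region, and only elementary facts about ordinary differential
equations and the Fourier transform are used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the defocusing modified Korteweg-de Vries (mKdV)
equation
\begin{equation}\label{mkdv}
u_t+u_{xxx}-\frac32u^2u_x=0,\quad t>0,\ x\in\R,
\end{equation}
with a singular initial datum
\begin{equation}\label{data}
a\,\delta(x)+b\,\mathrm{p.v.}(1/x),\quad a,b\in\R.
\end{equation}
Both the equation and the datum are invariant under the scaling
$u\mapsto\lambda u(\lambda^3t,\lambda x)$, whose critical Sobolev space is
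$H^{-1/2}(\R)$. Local well-posedness in $H^s(\R)$ was proved in \cite{KPV} for
$s\ge1/4$, and global well-posedness is now known for all $s>-1/2$ (see
\cite{HKV}). A nonzero distribution \eqref{data} lies in none of these spaces,
but its homogeneity suggests looking for a solution of the form
\begin{equation}\label{selfsim}
u(t,x)=-2(3t)^{-1/3}v\big((3t)^{-1/3}x\big).
\end{equation}
Substitution turns \eqref{mkdv} into $(v''-xv-2v^3)'=0$. Hence \eqref{selfsim}
is a smooth solution of \eqref{mkdv} whenever $v$ satisfies, on the whole real
line, the second Painlev\'e (PII) equation
\begin{equation}\label{PII}
v''=xv+2v^3-\alpha
\end{equation}
with a constant $\alpha$. Our aim is a simple proof of the following result of
Dunst and Kokocki \cite[Theorem 1.1]{DK}.

\begin{theorem}\label{th-main}
Let $a\in\R$ and $-1<b<1$. Then the equation \eqref{PII} with $\alpha=-b/2$
has a solution $v$, real and without poles on $\R$, for which \eqref{selfsim}
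is a smooth solution of \eqref{mkdv} and
\begin{gather}
\lim_{t\to0^+}u(t,\cdot)=a\,\delta+b\,\mathrm{p.v.}(1/x)
\quad\text{in }\mathcal S'(\R),\label{lim1}\\
\lim_{t\to0^+}\widehat u(t,\xi)=a-i\pi b\sgn\xi
\quad\text{for every }\xi\in\R\setminus\{0\}.\label{lim2}
\end{gather}
\end{theorem}

In \cite{DK} the profile is chosen among the real Ablowitz-Segur solutions of
\eqref{PII}, and three results obtained from the associated Riemann-Hilbert
(RH) problem are needed. The first, due to Dai and Hu \cite{DH}, says that
these solutions have no real poles and gives their leading asymptotics. The
second is a formula for their total integrals, proved in \cite{BBDI} for
$\alpha=0$ and in \cite{K} for $|\alpha|<1/2$. The third is a finer expansion
at $-\infty$, derived in \cite{DK} by steepest descent with three local
parametrices. Without the RH problem, Correia, C\^ote and Vega \cite{CCV}
constructed self-similar solutions for small $a$ and $b$ by a fixed point
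argument in Fourier space, and Perelman and Vega \cite{PV} had earlier studied
the focusing equation by ODE methods. We know of no previous proof of Theorem
\ref{th-main} in its full range that avoids RH analysis.

We use none of these results. They are replaced by the next theorem, which we
prove directly from the differential equation.

\begin{theorem}\label{th-profile}
For all $\alpha\in(-1/2,1/2)$ and $c\in\R$, the equation \eqref{PII} has a
solution $v:\R\to\R$ such that
\begin{equation}\label{profile}
v(x)=O(|x|^{-1/6})\ \text{ as }|x|\to\infty
\qquad\text{and}\qquad
\lim_{R\to\infty}\int_{-R}^Rv(x)\,dx=c.
\end{equation}
\end{theorem}

This crude decay rate is enough for Theorem \ref{th-main}, because the
equation itself writes $v-\alpha/x$ as $(v''-2v^3)/x$, which can be integrated
by parts. To prove Theorem \ref{th-profile}, we take the solutions that decay
at $+\infty$, label them by $s=v(0)$, and follow them to the left. A solution
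that enters the region $|v'|<-x/2-v^2$ never leaves it, and so has no poles.
We show that its total integral is continuous in $s$ and is essentially
accumulated before the entry. Then connectedness shows that the integral takes
every real value, and no formula for it is required. The argument does not
yield the Stokes multipliers of the profile or the expansion
\cite[Theorem 1.2]{DK}, which are not part of Theorem \ref{th-main}.

The tools are classical. Shooting was applied to the homogeneous PII equation
by Hastings and McLeod \cite{HM}; see \cite{CDKSV}, \cite{T} for real-variable
constructions of solutions of their type when $\alpha\ne0$. The functions $P$
and $Q$ that define our region are, up to signs, the variables of the
Hamiltonian and symmetric forms of the PII equation (see \cite{N}, \cite{O}).
Schiff and Twiton \cite{ST} used the symmetric form of the fourth Painlev\'e
equation to classify its real solutions. The picture of a curve of initial
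values that are pole-free to the right, crossing a region of those that are
pole-free to the left, appears in the numerical study \cite{FW}.

\medskip
\noindent{\bf Outline.} Section 2 sets up the shooting problem and the
invariant region. Section 3 estimates a solution before and after it enters
the region. Theorems \ref{th-profile} and \ref{th-main} are proved in Sections
4 and 5, respectively. The Appendix contains the construction of the solutions
on the positive half-line.

\medskip
\noindent{\bf Notation and terminology.} We fix $\alpha\in(-1/2,1/2)$ and put
\[
A:=\tfrac12-\alpha>0,\qquad B:=\tfrac12+\alpha>0,
\qquad\text{so that}\quad A+B=1,\quad B-A=2\alpha.
\]
The constants $K$, $C_0$, $C_1$ and those implied by $\lesssim$ depend only on
$\alpha$, while those implied by $O(\cdot)$ may depend on the solution. All
solutions of \eqref{PII} are real-valued. A solution on $\R$ is analytic, so
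it is a PII transcendent with no real poles. We write
\[
\widehat f(\xi):=\lim_{R\to\infty}\int_{-R}^Re^{-i\xi x}f(x)\,dx
\]
and call $\widehat f(0)$ the \emph{total integral} of $f$. We shall use the
following consequence of Taylor's formula:
\begin{equation}\label{taylor}
|f'(x)|\le2\max_{[x,x+1]}|f|+\max_{[x,x+1]}|f''|.
\end{equation}

\section{The shooting approach for the PII equation}

For $x\ge0$ the right-hand side of \eqref{PII} is increasing in $v$. A routine
barrier argument, written out in the Appendix, therefore gives the following
family of solutions.

\begin{proposition}\label{prop-right}
For each $s\in[-2,2]$ there is exactly one solution $v_s$ of \eqref{PII} on
$[0,\infty)$ with $v_s(0)=s$ and $|v_s(x)|\le2/(1+x)$. The limit
\[
L(s):=\lim_{R\to\infty}\Big(\int_0^Rv_s(x)\,dx-\alpha\ln R\Big)
\]
exists, and $v_s'(0)$ and $L(s)$ are continuous functions of $s\in[-2,2]$.
\end{proposition}

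We continue $v_s$ to the left as far as possible and set $w(y):=v_s(-y)$. On
its maximal interval $[0,T)$, where $0<T\le\infty$, this function satisfies
\begin{equation}\label{eq-w}
w''=2w^3-yw-\alpha,\qquad w(0)=s,\quad w'(0)=-v_s'(0).
\end{equation}
The initial values are continuous in $s$. Thus, if $w$ exists up to a point
$y$, then so do the solutions with nearby parameters, and $w$, $w'$ depend
continuously on $s$, uniformly on $[0,y]$. Suppressing $s$ in the notation, we
define
\[
W(y):=\int_0^yw(r)\,dr,\qquad P:=\frac y2-w^2+w',\qquad Q:=\frac y2-w^2-w'.
\]
By these definitions and \eqref{eq-w},
\begin{gather}
P+Q=y-2w^2,\qquad P-Q=2w',\label{sum}\\
P'=A-2wP,\qquad Q'=B+2wQ.\label{system}
\end{gather}
The last two equations can be written as
\begin{equation}\label{monotone}
(Pe^{2W})'=Ae^{2W}>0,\qquad(Qe^{-2W})'=Be^{-2W}>0.
\end{equation}
Hence, once $P$ or $Q$ is nonnegative, it is positive at all later points.

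Let $\tau$ be the infimum of the points of $[0,T)$ at which both $P$ and $Q$
are positive, with $\tau:=T$ if there are none. By the above, \emph{one of the
functions $P$, $Q$ is negative on the whole interval $[0,\tau)$, and both are
positive on $(\tau,T)$}. We put
\[
I:=\{s\in[-2,2]\ |\ \tau<T\}.
\]
Positivity of $P$ and $Q$ at a given point persists under small changes of
$s$. So $I$ is open in $[-2,2]$ and $\tau$ is locally bounded on $I$.

Let $s\in I$. From \eqref{sum} we get
\begin{equation}\label{trap}
w^2<y/2,\qquad|w'|<y/2,\qquad0<P,Q<y\qquad\text{for }\tau<y<T.
\end{equation}
It follows that $T=\infty$, that is, $v_s$ is a solution on the whole real
line. Moreover, \eqref{system} gives $(PQ)'=AQ+BP\ge2\sqrt{AB\,PQ}$ for
$y>\tau$. Thus $PQ$ is increasing there, $(\sqrt{PQ})'\ge\sqrt{AB}$, and
\begin{equation}\label{product}
PQ\ge AB(y-\tau)^2,\qquad y>\tau.
\end{equation}

\section{Estimates of solutions on the negative half-line}

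The first lemma shows that a solution can stay outside the invariant region
for a long time only if its integral becomes large.

\begin{lemma}\label{lem-before}
There is $C_0>0$ with the following property. For each $s\in[-2,2]$ one can
choose $\ve=\ve(s)\in\{-1,1\}$ so that $e^{\ve W}$ is convex on $[0,\tau)$ and
\begin{equation}\label{growth}
\ve W(y)\ge y-C_0,\qquad0\le y<\tau.
\end{equation}
If $s\notin I$, then $\ve W$ is unbounded from above on $[0,\tau)$.
\end{lemma}

\begin{proof}
Let $K$ be the maximum of $|P(0)|/A+|Q(0)|/B$ over $s\in[-2,2]$. We assume
that $Q<0$ on $[0,\tau)$ and take $\ve=1$. In the other case we take $\ve=-1$
and replace $W,Q,B$ by $-W,P,A$ in what follows. By the definition of $Q$ and
\eqref{monotone}, the function $\psi:=e^W$ satisfies
\begin{equation}\label{psi}
\psi''=\Big(\frac y2-Q\Big)\psi\ge\frac y2\,\psi
\qquad\text{and}\qquad
\int_0^y\psi^{-2}\,dr\le K,\qquad0\le y<\tau.
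\end{equation}
In particular $\psi$ is convex. Since $\psi(0)=1$ and
$\psi'\ge\psi'(0)\ge-2$, we have
\[
\frac1{\psi(y)}=1-\int_0^y\psi'\psi^{-2}\,dr\le1+2K.
\]
This proves \eqref{growth} for $y\le K+3$, with $C_0:=K+3+\ln(2+2K)$.

Now let $K+3<y<\tau$. The integral bound in \eqref{psi} gives a point
$r\in[2,K+3]$ with $\psi(r)\ge1=\psi(0)$, and then $\psi'(r)\ge0$ by
convexity. As $\psi''\ge\psi$ on $[r,y]$, we obtain
$\psi(y)\ge\cosh(y-r)\ge\frac12e^{y-K-3}$, and \eqref{growth} follows again.

Finally, suppose that $\tau=T$ and that $\ve W$ is bounded from above. By
\eqref{growth}, $T$ is finite and $W$ is bounded. Then $P$ and $Q$ are bounded
by \eqref{monotone}, and so are $w$ and $w'$ by \eqref{sum}. This contradicts
the maximality of $T$.
\end{proof}

Inside the region we use the energy, with the usual correction by a multiple
of $ww'$.

\begin{lemma}\label{lem-after}
If $s\in I$, then $w=O(y^{-1/6})$ and $w'=O(y^{1/3})$ as $y\to\infty$.
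\end{lemma}

\begin{proof}
Let
\[
E:=(w')^2+yw^2-w^4,\qquad G:=E+2\alpha w+\frac{ww'}{2y}.
\]
The equation \eqref{eq-w} gives $(E+2\alpha w)'=w^2$ and
$(ww')'=(w')^2+2w^4-yw^2-\alpha w$. Together with \eqref{trap}, this yields
\begin{equation}\label{energy}
G=E+O(y^{1/2}),\qquad
2yG'=E+3w^4-\alpha w-\frac{ww'}y=E+3w^4+O(y^{1/2}).
\end{equation}
Suppose that, for some $\theta\in(0,1/2)$,
\begin{equation}\label{theta}
w^2\le\theta y\quad\text{for all large }y.
\end{equation}
Then $E\ge(\theta^{-1}-1)w^4$ for large $y$, and \eqref{energy} implies
\[
yG'\le\kappa G+O(y^{1/2}),\qquad\text{where}\quad
\kappa:=\frac{1+2\theta}{2-2\theta}\in\Big(\frac12,2\Big).
\]
So $(y^{-\kappa}G)'$ is bounded from above by a multiple of
$y^{-\kappa-1/2}$, which is integrable at infinity. Hence $y^{-\kappa}G$ is
bounded from above for large $y$ and, by \eqref{trap} and \eqref{energy},
\begin{equation}\label{bound}
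(w')^2+\tfrac12yw^2\le E=O(y^\kappa).
\end{equation}

We apply this twice. By \eqref{sum} and \eqref{product},
\[
2w^2\le y-2\sqrt{PQ}\le y-2\sqrt{AB}\,(y-\tau),
\]
so \eqref{theta} holds with $\theta=(1-\sqrt{AB})/2$. Since $\kappa<2$, the
bound \eqref{bound} gives $w^2=o(y)$. Therefore \eqref{theta} also holds with
$\theta=1/10$, for which $\kappa=2/3$, and now \eqref{bound} is the assertion.
\end{proof}

\section{Proof of Theorem \ref{th-profile}}

We first compare the total integral with its part accumulated up to the entry
point $\tau$.

\begin{proposition}\label{prop-total}
For $s\in I$ the total integral $J(s)$ of $v_s$ exists. The function $J$ is
continuous on $I$, and there is $C_1>0$ such that
\begin{equation}\label{compare}
|J(s)-W(\tau)|\le C_1\sqrt{1+\tau},\qquad s\in I.
\end{equation}
\end{proposition}

\begin{proof}
For $y>\tau$ we define
\[
\Theta:=W+\frac B2\ln(2P)-\frac A2\ln(2Q),\qquad\mu:=\frac{AB}{PQ}.
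\]
When $\Theta$ is differentiated by means of \eqref{system}, the multiples of
$w$ cancel because $A+B=1$. What remains is
\[
\Theta'=\frac{AB}2\Big(\frac1P-\frac1Q\Big)=-\mu w'.
\]
We know from Section 2 that $\mu$ is decreasing, $\mu\le(y-\tau)^{-2}$ and
$|w|\le\sqrt y$. For $\tau<y<z$, two integrations by parts give
\begin{equation}\label{cauchy}
\begin{aligned}
|\Theta(z)-\Theta(y)|
&\le\mu(y)\sqrt y+\mu(z)\sqrt z-\int_y^z\mu'(r)\sqrt r\,dr\\
&=2\mu(y)\sqrt y+\int_y^z\frac{\mu(r)}{2\sqrt r}\,dr
\le\frac{3\sqrt y}{(y-\tau)^2}.
\end{aligned}
\end{equation}
Thus $\Theta(y)$ has a limit $\Theta_\infty$ as $y\to\infty$. Since $\tau$ is
locally bounded on $I$, the convergence is locally uniform in $s$, and
$\Theta_\infty$ is continuous on $I$.

By Lemma \ref{lem-after}, $2P/y$ and $2Q/y$ tend to $1$, so that
$\Theta(R)=W(R)+\alpha\ln R+o(1)$ as $R\to\infty$. Since
$W(R)=\int_{-R}^0v_s\,dx$, Proposition \ref{prop-right} shows that
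\[
J(s)=\Theta_\infty+L(s)
\]
exists and is continuous on $I$.

To prove \eqref{compare}, we take $y=\tau+1$. Then $AB/y\le P(y),Q(y)\le y$ by
\eqref{trap} and \eqref{product}. Using this, \eqref{cauchy} and \eqref{trap},
we find
\[
|\Theta_\infty-\Theta(y)|\le3\sqrt y,\qquad
|\Theta(y)-W(y)|\lesssim1+\ln y,\qquad
|W(y)-W(\tau)|\le\sqrt y.
\]
As $L$ is bounded on $[-2,2]$, these inequalities add up to \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-profile}]
For $s\in I$ the solution $v_s$ is defined on $\R$, and it has the required
decay by Proposition \ref{prop-right} and Lemma \ref{lem-after}. It remains to
find $s\in I$ with $J(s)=c$. Choose $M>C_0$ so large that
\[
r-C_1\sqrt{1+C_0+r}>|c|\qquad\text{for all }r\ge M.
\]
Let $U_\pm$ be the set of $s\in[-2,2]$ such that $\pm W(y)>M$ for some
$y\in[0,\tau)$. For $y\in[0,T)$ the condition $y<\tau$ is equivalent to
$\min(P(y),Q(y))<0$, so both sets are open in $[-2,2]$. They have three
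further properties.

\smallskip
(a) \emph{The sets $U_\pm$ are disjoint, and $I\cup U_+\cup U_-=[-2,2]$.}
Indeed, as $M>C_0$, the inequality \eqref{growth} forces $\ve(s)=\pm1$ for
$s\in U_\pm$. The second claim follows from the last assertion of Lemma
\ref{lem-before}.

\smallskip
(b) \emph{If $s\in I\cap U_\pm$, then $\pm J(s)>|c|$.} The convex function
$e^{\pm W}$ equals $1$ at the origin and exceeds $e^M$ at some point of
$(0,\tau)$, so it increases between that point and $\tau$. Thus
$r:=\pm W(\tau)>M$. Also $\tau\le C_0+r$ by \eqref{growth}. Now
\eqref{compare} gives $\pm J(s)\ge r-C_1\sqrt{1+C_0+r}>|c|$.

\smallskip
(c) \emph{We have $\pm2\in U_\pm$.} Let $s=2$. Since $v_2(x)\le2/(1+x)$ with
equality at $x=0$, we have $w'(0)\ge2$. As long as $w'\ge2$, we have
$w\ge2+2y$ and hence $w''=w(2w^2-y)-\alpha>0$. So these inequalities persist
on $[0,T)$. Then $P+Q=y-2w^2<0$ and $W\ge0$ throughout, which means that
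$2\notin I\cup U_-$. By (a), $2\in U_+$. For $s=-2$ the same argument applies
to $-w$, with $-\alpha$ in place of $\alpha$.

\smallskip
By (a)--(c) and the continuity of $J$ on the open set $I$, the sets
\[
U_+\cup\{s\in I\ |\ J(s)>c\}\qquad\text{and}\qquad
U_-\cup\{s\in I\ |\ J(s)<c\}
\]
are open in $[-2,2]$, disjoint and nonempty. The interval is connected, so
some $s$ lies in neither of them. By (a) this $s$ belongs to $I$, and
therefore $J(s)=c$.
\end{proof}

\section{Proof of Theorem \ref{th-main}}

The behavior of the profile at low frequencies can be read from the equation.

\begin{proposition}\label{prop-fourier}
Let $v$ be a solution of \eqref{PII} on $\R$ satisfying \eqref{profile}. Then
$\widehat v(\xi)$ exists for every $\xi\in\R$ and represents the Fourier
transform of $v$ in $\mathcal S'(\R)$. The function
$\widehat v(\xi)/(1+\xi^2)$ is bounded, and
\[
\lim_{\xi\to0^\pm}\widehat v(\xi)=c\mp i\pi\alpha.
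\]
\end{proposition}

\begin{proof}
Let $m(x):=x/(1+x^2)$. Multiplying \eqref{PII} by $m$ and rearranging, we
obtain
\[
v=\alpha m+g+h'',\qquad\text{where}\quad h:=mv,\quad
g:=\frac v{1+x^2}-2mv^3-2m'v'-m''v.
\]
As $|x|\to\infty$, we have $v''=O(|x|^{5/6})$ by \eqref{PII}, and so
$v'=O(|x|^{5/6})$ by \eqref{taylor}. Hence $g$ and $h$ are $O(|x|^{-7/6})$ and
belong to $L^1(\R)$. Furthermore $h$ and $h'$ vanish at infinity, so $h''$ can
be integrated by parts twice with no boundary terms in the limit. Using the
classical formula $\widehat m(\xi)=-i\pi e^{-|\xi|}\sgn\xi$, we get
\[
\widehat v(\xi)=-i\pi\alpha e^{-|\xi|}\sgn\xi+\widehat g(\xi)
-\xi^2\,\widehat h(\xi),
\]
both pointwise (with $\sgn0=0$) and in $\mathcal S'(\R)$. At $\xi=0$ this
reads $c=\widehat g(0)$. Since $\widehat g$ and $\widehat h$ are bounded and
continuous, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
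Let $v$ be given by Theorem \ref{th-profile} with $\alpha=-b/2$ and $c=-a/2$.
Then \eqref{selfsim} is a smooth solution of \eqref{mkdv}. By Proposition
\ref{prop-fourier}, for $\xi\ne0$ we have
\[
\widehat u(t,\xi)=-2\,\widehat v\big((3t)^{1/3}\xi\big)\longrightarrow
-2c+2i\pi\alpha\sgn\xi=a-i\pi b\sgn\xi,\qquad t\to0^+,
\]
which is \eqref{lim2}. For $0<t\le1$ the functions $|\widehat u(t,\xi)|$ are
bounded by a fixed multiple of $1+\xi^2$. By dominated convergence, the limit
therefore holds in $\mathcal S'(\R)$ as well. Since $a-i\pi b\sgn\xi$ is the
Fourier transform of \eqref{data}, this proves \eqref{lim1}.
\end{proof}

\section{Appendix}

Here we construct the family of solutions used in Section 2.

\begin{proof}[Proof of Proposition \ref{prop-right}]
Put $\beta(x):=2/(1+x)$ for $x\ge0$, so that $x\beta=2-\beta$ and
$\beta''=\beta^3/2$. If $v$ solves \eqref{PII}, then at any point $x\ge0$
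where $\pm v\ge\beta$ we have
\begin{equation}\label{barrier}
(\pm v-\beta)''\ge2-\beta+\tfrac32\beta^3-|\alpha|\ge1-|\alpha|>0.
\end{equation}
At any point where $|v|\le\beta$ we have $|v''|\le19$.

Fix $s\in[-2,2]$. Let $S_\pm$ be the set of $\sigma\in\R$ for which the
solution with $v(0)=s$ and $v'(0)=\sigma$ satisfies $\pm v>\beta$ at some
$x>0$. These sets are open. The function $\pm v-\beta$ is nonpositive at the
origin and, by \eqref{barrier}, has no positive local maximum. Once positive,
it therefore stays positive, so $S_+$ and $S_-$ are disjoint. If
$\sigma=\pm24$, then $\pm v'\ge5>|\beta'|$ as long as $x\le1$ and
$|v|\le\beta$. Such a solution must leave the strip $|v|\le\beta$ before
$x=1$, and it does so through the curve $\pm\beta$. Thus $\pm24\in S_\pm$. As
$\R$ is connected, some $\sigma$ belongs to neither set. The corresponding
solution $v_s$ satisfies $|v_s|\le\beta$ and $|v_s''|\le19$. Hence it exists
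on $[0,\infty)$, and $|v_s'|\le23$ by \eqref{taylor}.

Let $d$ be the difference of two solutions lying in the strip, with values $s$
and $\tilde s$ at the origin. The right-hand side of \eqref{PII} is increasing
in $v$, so $dd''\ge0$. Thus $d^2$ is convex and bounded on $[0,\infty)$, and
therefore nonincreasing. This gives $|d|\le|s-\tilde s|$, and in particular
uniqueness. On $[0,1]$ we have $|d''|\le25|d|$, so
$|d'(0)|\le27|s-\tilde s|$ by \eqref{taylor}. Consequently $v_s'(0)$ and, for
each $R$, the integral $\int_0^Rv_s\,dx$ are continuous in $s$.

Finally, by \eqref{PII} and integration by parts,
\[
\int_1^Rv_s\,dx-\alpha\ln R=\int_1^R\frac{v_s''-2v_s^3}x\,dx
=\Big[\frac{v_s'}x\Big]_1^R
+\int_1^R\Big(\frac{v_s'}{x^2}-\frac{2v_s^3}x\Big)\,dx.
\]
Since $|v_s|\le\beta$ and $|v_s'|\le23$, the right-hand side converges as
$R\to\infty$, uniformly in $s$. Hence $L(s)$ exists and is continuous.
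\end{proof}

\end{document}
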